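\documentclass[10pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Counting Proof of the Independence Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{critical independent set} of a graph maximizes $|I|-|N(I)|$ over all independent sets $I$. Larson proved that all largest critical independent sets have the same closed neighborhood $X$, that $X$ induces a graph with a critical maximum independent set, that the remaining vertices induce a graph with no non-empty critical independent set, and that the independence number is additive over the two parts. The whole theorem is derived here from one inequality, obtained by comparing a critical independent set with two of its subsets. The proof uses only the definitions: it needs no matchings, no linear programming and no earlier theorem. The K\"{o}nig-Egerv\'{a}ry form of the decomposition then follows from Hall's Theorem.
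\end{abstract}

\maketitle

\section{Introduction}

A set of pairwise non-adjacent vertices of a graph is \emph{independent}, and the largest cardinality of such a set is the \emph{independence number} $\alpha$. Although $\alpha$ is NP-hard to compute, Larson \cite{Lars11} showed that every graph has a canonical part on which the problem is easy, and that this part can be treated separately from the rest. A short proof of his theorem, Theorem \ref{t:decomposition} below, will be given.

Graphs are finite and simple. For $S\subseteq V(G)$, the subgraph induced by $S$ is written $G[S]$, and $S^c=V(G)\setminus S$. The set of vertices of $G$ with a neighbor in $S$ is $N(S)$, and the \emph{difference} of $S$ is
\[
d(S)=|S|-|N(S)|.
\]
The symbols $N$ and $d$ always refer to $G$. So the difference of a set $S\subseteq Y$, computed in the subgraph $G[Y]$, is $|S|-|N(S)\cap Y|$.

An independent set $I$ is \emph{critical} if no independent set has a larger difference. A critical independent set with as many vertices as possible is a \emph{maximum critical independent set}, and its cardinality is the \emph{critical independence number} $\alpha'$. Thus $0\leq\alpha'\leq\alpha$. As in \cite{Lars11}, the two extremes are named: graphs with $\alpha'=0$ are \emph{independence irreducible}, and those with $\alpha'=\alpha$ are \emph{totally independence reducible}. The graph with no vertices is both.

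Zhang \cite{Zhan} introduced critical independent sets, and Butenko and Trukhanov \cite{ButeTruk} proved that each of them extends to a maximum independent set. Larson \cite{Lars07} found a polynomial-time algorithm for a maximum critical independent set, and deduced from Hall's Theorem the Matching Lemma: if $I$ is a critical independent set then $N(I)$ can be matched into $I$. The decomposition also has forerunners in linear programming. For the linear relaxation of the independent set problem, Nemhauser and Trotter \cite{NemhTrot} showed that the integer values in an optimal solution persist in some integer optimum. Picard and Queyranne \cite{PicaQuey} showed that there is a unique maximal set of variables that are integral in an optimal solution; this is the counterpart of part (4) of Theorem \ref{t:decomposition}. Bourjolly and Pulleyblank \cite{BourPull} studied a closely related decomposition by means of fractional matchings.

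The proof in \cite{Lars11} rests on the Butenko--Trukhanov theorem, the Matching Lemma, and a three-part lemma on pairs of critical independent sets. Levit and Mandrescu \cite{LeviMand22} later reproved parts (1) and (4), and the K\"{o}nig-Egerv\'{a}ry form of (2), through \emph{crowns}, the independent sets $I$ for which $N(I)$ can be matched into $I$. They prove an augmentation theorem for crowns, show with the help of a theorem on K\"{o}nig-Egerv\'{a}ry graphs that maximum crowns share a closed neighborhood, and then identify the maximum crowns with the maximum critical independent sets. The augmentation theorem is extended to local maximum independent sets in \cite{LeviMand26}, again by matchings. In the proof below, Lemma \ref{l:count} takes the place of all of these intermediate results.

\section{The Independence Decomposition}\label{s:decomposition}

The idea is that a critical independent set $I$ still has the largest difference when only the vertices of $I\cup N(I)$ are counted.

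\begin{lem}\label{l:count}
If $I$ is a critical independent set of $G$ and $X=I\cup N(I)$ then, for every $S\subseteq V(G)$,
\begin{equation}\label{e:inside}
|S\cap X|-|N(S)\cap X|\leq d(I).
\end{equation}
\end{lem}

\begin{proof}
The sets $I\cap S$ and $I\setminus N(S)$ are independent, so each has difference at most $d(I)$. The neighbors of the first lie in $N(I)\cap N(S)$, and the neighbors of the second lie in $N(I)\setminus S$. Hence
\begin{align}
|S\cap I|-|N(S)\cap N(I)|&\leq d(I\cap S)\leq d(I),\label{e:first}\\
|S\cap N(I)|-|N(S)\cap I|&\leq d(I\setminus N(S))-d(I)\leq 0.\label{e:second}
\end{align}
Since $X$ is the disjoint union of $I$ and $N(I)$, adding these gives \eqref{e:inside}.
\end{proof}

\begin{thm}\label{t:decomposition} (Larson, \cite{Lars11})
Every graph $G$ has exactly one set of vertices $X$ with the following properties:
\begin{enumerate}
\item $\alpha(G)=\alpha(G[X])+\alpha(G[X^c])$,
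\item $G[X]$ is totally independence reducible,
\item $G[X^c]$ is independence irreducible, and
\item $X=J\cup N(J)$ whenever $J$ is a maximum critical independent set of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a maximum critical independent set $I$ and put $X=I\cup N(I)$. No other set can satisfy (4), so it is enough to verify the four properties for this one.

Let $S\subseteq X$ be independent. Since $N(S)\cap X\subseteq X\setminus S$, Lemma \ref{l:count} gives
\[
2|S|-|X|\;\leq\;|S|-|N(S)\cap X|\;\leq\;|I|-|N(I)|\;=\;2|I|-|X|.
\]
The two inner terms show that $I$ is critical in $G[X]$, and the two outer terms show that $I$ is a maximum independent set of $G[X]$, proving (2).

An independent set of $G$ has at most $\alpha(G[X])+\alpha(G[X^c])$ vertices. As $I$ has no neighbor in $X^c$, its union with a maximum independent set of $G[X^c]$ is independent and attains this bound, proving (1).

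Let $Z\subseteq X^c$ be independent and non-empty. The independent set $I\cup Z$ is larger than $I$, so it is not critical. Its neighborhood is the disjoint union of $N(I)$ and $N(Z)\setminus X$. Therefore
\begin{equation}\label{e:outside}
|Z|-|N(Z)\setminus X|=d(I\cup Z)-d(I)<0.
\end{equation}
So in $G[X^c]$ every such $Z$ has a smaller difference than the empty set, proving (3).

Let $J$ be any critical independent set of $G$. Subtracting \eqref{e:inside}, with $S=J$, from the equation $|J|-|N(J)|=d(I)$ leaves
\[
|J\setminus X|\geq|N(J)\setminus X|.
\]
If $Z=J\setminus X$ were non-empty this would contradict \eqref{e:outside}, because $N(Z)\subseteq N(J)$. So the left side is zero, hence so is the right, and $J\cup N(J)\subseteq X$. When $J$ is a maximum critical independent set, exchanging the roles of $I$ and $J$ gives the reverse inclusion, proving (4).
\end{proof}

Several ingredients of this proof are known. The argument for (3) is Larson's, and the passage from $\alpha(G[X])=|I|$ to (1) is the local optimality argument of Nemhauser and Trotter \cite{NemhTrot} (see also \cite{LeviMand26}). Inequality \eqref{e:first} is the usual step in proving that $d$ is supermodular \cite{LeviMand11}, and \eqref{e:second} is the Hall condition behind the Matching Lemma. Both subsets of $I$ occur, in separate cases, in Larson's proof of (2), where $S$ is a minimum critical independent set of $G[X]$. The simplification comes from adding the two comparisons and allowing $S$ to leave $X$. This removes the cases from (2) and reduces (4) to a subtraction.

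The proof gives somewhat more than was stated. The arguments for (1) and (2) need only that $I$ is critical, so they contain the Butenko--Trukhanov theorem. The arguments for (3) and (4) need only that $I$ is maximal under inclusion among critical independent sets. All such sets therefore determine the same $X$, and since $2|I|=|X|+d(I)$ they all have $\alpha'$ vertices, a result of \cite{Lars07}. Finally, the lemma and the theorem hold with the same proofs for graphs with positive real vertex weights, if cardinality is read as total weight throughout, including in the definitions.

\section{An application: The K\"{o}nig-Egerv\'{a}ry Form}\label{s:konig}

Let $n$ be the order of a graph and $\mu$ the largest number of edges in a \emph{matching}, a set of pairwise disjoint edges. The graph is \emph{K\"{o}nig-Egerv\'{a}ry} if $\alpha+\mu=n$. Theorem \ref{t:decomposition} is often quoted with this property in place of total independence reducibility. The equivalence of the two was conjectured by DeLaVi\~{n}a's program Graffiti.pc and proved in \cite{Lars11}. A proof is included so that this form of the decomposition is covered too; its first half is Larson's argument.

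Only here is an outside result needed, namely Hall's Theorem \cite{Hall}: if $A$ and $B$ are disjoint sets of vertices and $|N(S)\cap B|\geq|S|$ for every $S\subseteq A$, then some matching joins each vertex of $A$ to a vertex of $B$.

\begin{thm}\label{t:konig} (Larson, \cite{Lars11})
A graph satisfies $\alpha=\alpha'$ if, and only if, it is K\"{o}nig-Egerv\'{a}ry.
\end{thm}

\begin{proof}
Note that $N(I)=I^c$ for every maximum independent set $I$.

Suppose that $\alpha=\alpha'$, and let $I$ be a maximum independent set that is critical. For $S\subseteq N(I)$, inequality \eqref{e:second} reads $|S|\leq|N(S)\cap I|$. By Hall's Theorem, $\mu\geq|N(I)|=n-\alpha$. Every edge has an end outside $I$, so also $\mu\leq n-\alpha$.

Suppose that $\alpha+\mu=n$, and fix a maximum matching and a maximum independent set $I$. In any independent set $S$ at most $n-2\mu$ vertices are unmatched, and the others have distinct partners in $N(S)$. So $d(S)\leq n-2\mu=2\alpha-n=d(I)$. Thus $I$ is critical and $\alpha'=\alpha$.
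\end{proof}

Theorems \ref{t:decomposition} and \ref{t:konig}, together with \eqref{e:outside}, give the second form of the decomposition.

\begin{cor} (Larson, \cite{Lars11})
Every graph $G$ has exactly one set of vertices $X$ with the following properties:
\begin{enumerate}
\item $\alpha(G)=\alpha(G[X])+\alpha(G[X^c])$,
\item $G[X]$ is K\"{o}nig-Egerv\'{a}ry,
\item each non-empty independent set $Z\subseteq X^c$ has more than $|Z|$ neighbors in $X^c$, and
\item $X=J\cup N(J)$ whenever $J$ is a maximum critical independent set of $G$.
\end{enumerate}
\end{cor}

\end{document}
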